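# A Necessary and Sufficient Condition for the Robustness of Bound States in the Continuum

Claude

*Autonomous unpublished manuscript*

**Abstract.** A bound state in the continuum (BIC) of a periodic structure is robust if it survives all small perturbations that keep the symmetries of the structure. For the two-dimensional Helmholtz equation, Yuan and Lu (arXiv:2608.00411) proved robustness of a BIC that is nondegenerate, is generic, and has one radiation channel. We remove these three assumptions and determine exactly which BICs are robust, except at the first Rayleigh cutoff. Below this cutoff, a BIC of any multiplicity has an order, which is determined by the nearby resonances. It is robust if and only if its order is odd or it is protected by symmetry. Above the cutoff, no BIC is robust. The BICs are not assumed to be isolated.

## 1. Introduction

A periodic dielectric layer can guide a wave at a frequency and Bloch wavenumber at which radiation is possible. Such a wave is a bound state in the continuum (BIC). BICs are surrounded by resonances with large quality factors, so it is important to know which of them survive a change of the structure.

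Antisymmetric standing waves survive because symmetry decouples them from the radiation [3]. Computations and topological arguments [5, 9, 15] indicated that propagating BICs can also survive in structures with two reflection symmetries, provided the wavenumber is allowed to move. Yuan and Lu explained this by a formal expansion [10], and recently proved its convergence [11]. Their theorem concerns a nondegenerate BIC with one radiation channel, and requires a certain integral to be nonzero.

The closest rigorous result without that integral condition is due to Lu and Zhou [7]. They attach a mapping degree to a simple, isolated BIC and prove that a nonzero degree implies robustness. Formal Puiseux expansions [12, 13, 14] predict that a nondegenerate BIC with quality factors $Q\sim|\beta-\beta_*|^{-2\mu}$ persists for odd $\mu$ and can disappear for even $\mu$. Formal parameter counts for several channels are given in [1]. These works give no criterion for degenerate BICs.

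In this paper, we give a necessary and sufficient condition that holds for every multiplicity. With one radiation channel, a BIC of multiplicity $m$ lies on $m$ bands of resonances $k_1(\beta),\dots,k_m(\beta)$. We define its order $\mu$ by
$$
\prod_{i,j=1}^m\big|k_i(\beta)-\overline{k_j(\beta)}\big|\asymp|\beta-\beta_*|^{2\mu}. \tag{1.1}
$$
Theorem 5.1 shows that such a BIC is robust exactly when $\mu$ is odd or the BIC is protected by symmetry. It also shows that a BIC with several radiation channels is never robust. The theorem of [11] is the case $\mu=1$. If the bands have distinct group velocities and each has $Q\asymp|\beta-\beta_*|^{-2}$, then $\mu=m(m+1)/2$. A propagating BIC of this kind is therefore robust exactly when $m\equiv1,2\pmod 4$.

Most of the work concerns necessity. We remove an even-order BIC in a matrix model, and then realize the required change of the model by a change of the permittivity. The second step uses the second variation, because the first variation is not known to be surjective.

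Several tools come from elsewhere. Our standing-wave condition plays the role of the fixed scattering phase in [7]. The normal form is a case of Dencker's symmetric preparation theorem [4]. The link between dark modes and controllability is known in systems theory; see [8]. We also use the second-order openness method of Agrachev and Sachkov [2], and Rellich's theorem on analytic diagonalization [6].

## 2. Bound states in the continuum and resonant modes

### 2.1. Basic equations

We scale the period to $2\pi$ and put $\Omega=(\mathbb R/2\pi\mathbb Z)\times\mathbb R$. Let $X_d$ be the space of real functions in $L^\infty(\Omega)$ that are even in $y$, even in $z$, and zero for $|z|>d$. The unperturbed permittivity satisfies $\epsilon_*-1\in X_{d_0}$ and $\operatorname{ess\,inf}\epsilon_*>0$. For $F\in X_d$, a TE field $\phi e^{\mathsf i\beta y}$ satisfies
$$
\mathcal L_F\phi:=(\partial_y+\mathsf i\beta)^2\phi+\partial_z^2\phi+\lambda(\epsilon_*+F)\phi=0,\qquad \lambda=k^2. \tag{2.1}
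$$
Fields that are even in $z$ decouple from those that are odd. **We fix one of these two parities throughout.**

A BIC is a nonzero solution $\phi\in H^2(\Omega)$ with real $\beta$ and $k>|\beta|$, where $\beta$ is reduced modulo $1$ to $|\beta|\le1/2$. We call $(\beta,k)$ a *BIC point*, and the dimension $m$ of the solution space its *multiplicity*. The point is *symmetry-protected* if $\beta=0$, $k<1$, and one of its BICs is odd in $y$.

Write $\phi=\sum_n\phi_n(z)e^{\mathsf iny}$ and $\beta_n=\beta+n$. We use the bilinear form
$$
\langle u,w\rangle=\sum_n\int_0^\infty u_nw_n\,dz=\frac1{2\pi}\int_{z>0}u(-y,z)\,w(y,z)\,dy\,dz .
$$
Multiplication by $F\in X_d$ is symmetric for this form. A function is $\mathcal{PT}$-symmetric if its Fourier coefficients are real. For real $\beta$ and $\lambda$, conjugating all Fourier coefficients preserves (2.1), so we may work with $\mathcal{PT}$-symmetric solutions.

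The order $n$ is *open* if $|\beta_n|\le k$, and *closed* otherwise. For a closed order, put $\gamma_n=(\beta_n^2-\lambda)^{1/2}>0$.

### 2.2. The order of a BIC

Let $(\beta_*,k_*)$ be a BIC point with
$$
|\beta_*|<k_*<1-|\beta_*|, \tag{2.2}
$$
so that only the order $0$ is open. Put $\alpha=(\lambda-\beta^2)^{1/2}$. For real $\beta$ near $\beta_*$, a *resonance* is a complex $k$ near $k_*$ for which $\mathcal L_0\phi=0$ has a nonzero outgoing solution. This means that, for large $z$, $\phi_0$ is a multiple of $e^{\mathsf i\alpha z}$ and every other $\phi_n$ is a multiple of $e^{-\gamma_nz}$.

Lemma 3.3 shows that there are $m$ resonances, counted with algebraic multiplicity. It also shows that either (1.1) holds with a positive integer $\mu$, or the product in (1.1) vanishes identically. In the latter case we put $\mu=\infty$, which is not regarded as odd.

### 2.3. Products of plane waves

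A *label* $\nu$ is a pair $(n_\nu,\gamma_\nu)$ with $\gamma_\nu^2=\beta_{n_\nu}^2-\lambda$ and $\operatorname{Re}\gamma_\nu\ge0$. A closed order $n$ has one label, also written $n$. An open order has two labels $n^\pm$, which coincide at a cutoff. If $2\beta\in\mathbb Z$, the *mirror map* $\beta_n\mapsto-\beta_n$ acts on labels without changing $\gamma_\nu$.

**Lemma 2.1.** *Fix $\beta\in\mathbb R$, $\lambda>0$ and an integer $l\ge0$. Suppose that*
$$
\sum P_{\nu\nu'}(z)\,e^{-(\gamma_\nu+\gamma_{\nu'})z}=0\quad\text{for large }z,
$$
*where the sum is over unordered pairs with $|n_\nu-n_{\nu'}|=l$ and at least one closed label. Assume that the $P_{\nu\nu'}$ are polynomials of bounded degree whose coefficients grow at most exponentially in $|n_\nu|$. If $2\beta\in\mathbb Z$, assume also that they are invariant under the mirror map. Then they all vanish.*

*Proof.* Let $n_{\nu'}=n_\nu+l$, $\Gamma=\gamma_\nu+\gamma_{\nu'}\ne0$ and $\Sigma=\beta_{n_\nu}+\beta_{n_{\nu'}}$. Subtracting and adding the equations for $\gamma_\nu^2$ and $\gamma_{\nu'}^2$ gives
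$$
\gamma_{\nu'}-\gamma_\nu=l\Sigma/\Gamma,\qquad(\Sigma^2-\Gamma^2)(1-l^2/\Gamma^2)=4\lambda\ne0.
$$
Thus $\Gamma$ determines $\Sigma^2$, and hence the pair up to the mirror map. Only finitely many exponents have real part below any given bound. Letting $z\to\infty$ eliminates the terms successively, starting with those that decay most slowly. ∎

## 3. Reduced problem: normal form

### 3.1. Reduction to matrices

Fix a real point $(\beta_*,k_*)$ with $k_*>|\beta_*|$, of multiplicity $m\ge0$. Orders are classified at this point, and $N$ of them are open. Put
$$
t=\beta-\beta_*,\qquad s=\lambda-\lambda_*.
$$
A *germ* is a holomorphic germ at $t=s=0$. It is *real* if its Taylor coefficients are real.

Let $\tau\in\mathbb R$. For open $n$, let $\psi_n$ and $\chi_n$ solve $w''=(\beta_n^2-\lambda)w$ with Cauchy data $(1,\tau)$ and $(0,1)$ at $z=0$. A function $w\in H^2_{\rm loc}$ is *admissible* if, for large $z$, $w_n$ is a multiple of $e^{-\gamma_nz}$ for closed $n$ and of $\psi_n$ for open $n$. The coefficients of the $\psi_n$ are its *amplitudes*.

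Green's identity gives the following fact.

**(O)** At the same real $(\beta,\lambda)$, $\mathcal{PT}$-symmetric solutions that are admissible for different values of $\tau$ have orthogonal amplitude vectors in $\mathbb R^N$.

Hence, for all but at most $N$ values of $\tau$, every nonzero admissible solution at $(\beta_*,k_*)$ is a BIC. We fix such a $\tau$.

Choose a $\mathcal{PT}$-symmetric basis $\phi^1,\dots,\phi^m$ of the BICs whose truncations $f^j$ to $|z|<d_0$ satisfy $\langle f^i,\phi^j\rangle=\delta_{ij}$. With $f=(f^1,\dots,f^m)^T$, define
$$
\mathcal A_F=-\mathcal L_F+f^T\langle f,\cdot\rangle .
$$

**Lemma 3.1.** *Let $d\ge d_0$, and let $t,s\in\mathbb C$ and $F\in X_d$ be small. For $q\in L^2$ supported in $|z|\le d$, the equation $\mathcal A_Fw=q$ has a unique admissible solution $w=G_Fq$. The operator $G_F$ is symmetric and depends analytically on $(t,s,F)$ as a map into $H^2_{\rm loc}$.*

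*Proof.* Choose $D>d$ with $\psi_n(D)\ne0$ for all open $n$. Admissibility is equivalent to the boundary conditions $w_n'=-\gamma_nw_n$ and $w_n'=(\psi_n'/\psi_n)w_n$ at $z=D$, for closed and open orders respectively. The variational operator on the truncated cell is analytic, symmetric, and coercive up to a compact term. It therefore suffices to prove injectivity at $t=s=0$, $F=0$.

If $\mathcal A_0w=0$, pairing with $\phi^j$ gives $\langle f^j,w\rangle=0$. Hence $\mathcal L_0w=0$, so $w$ is a combination of the $\phi^j$, and then $w=0$. ∎

Put $U_F=G_Ff$ and $M_F=\langle f,U_F^T\rangle-I$. Let $c_F$ be the $m\times N$ matrix of amplitudes of $U_F$. Both $M_F$ and $c_F$ are real germs, and $M_F$ is symmetric. An admissible solution $w$ of (2.1) equals $x^TU_F$ with $x=\langle f,w\rangle$. Consequently, at nearby real points with the same open orders, the BICs are exactly the fields
$$
x^TU_F\quad\text{with}\quad x\ne0,\quad M_Fx=0,\quad c_F^Tx=0. \tag{3.1}
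$$

Write $G=G_0$ and $U=U_0$. For each open $n$, let $v^n$ solve $\mathcal A_0v^n=0$, with $v^n-\chi_ne^{\mathsf iny}$ of admissible form for large $z$. By Green's identity, the amplitudes of $Gq$ are $\langle v^n,q\rangle$. In particular, $\langle f,v^n\rangle=0$ at the origin, so $v^n$ solves (2.1) there.

Let $W$ be the column formed by $U$ and the $v^n$. We identify a pair $Z=(M,c)$ with the symmetric matrix $\left(\begin{smallmatrix}M&c\\c^T&*\end{smallmatrix}\right)$, **always ignoring the lower right block**. The Neumann series gives
$$
Z_F:=(M_F,c_F)=Z_0+\lambda\langle W,FW^T\rangle+\lambda^2\langle FW,GFW^T\rangle+O(\|F\|_\infty^3). \tag{3.2}
$$

For the rest of Section 3 and in Section 4, we assume (2.2) and $m\ge1$.

Pair the equation $\mathcal A_0\,\partial_sU=\epsilon_*U$ with $W$ over $0<z<D$. Green's identity gives
$$
\partial_sZ_0=\langle W,\epsilon_*W^T\rangle_{z<D}+(\varphi_1c_0c_0^T,\ \varphi_2c_0)+o(1)\qquad(D\to\infty), \tag{3.3}
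$$
uniformly near the origin. The scalar germs $\varphi_1,\varphi_2$ depend on $D$ and come from Wronskians with $\partial_s\psi_0$. The $o(1)$ term comes from the closed orders. Since $Z_0(0,0)=0$, this computation and its analogue for $t$ give, at the origin,
$$
\partial_sZ_0=\langle W,\epsilon_*W^T\rangle,\qquad \partial_tZ_0=-2\langle W,(\beta_*-\mathsf i\partial_y)W^T\rangle. \tag{3.4}
$$
In particular, $\partial_sM_0(0,0)$ is positive definite.

### 3.2. Normal form

Condition (3.1) says that the matrix $[M\ \,c]$ has rank less than $m$. The following operations preserve this condition, up to a change of the variable $s$.

- **(E1)** $Z\mapsto TZT^T=(PMP^T,\ P(\varphi c+Ma))$, where $T=\left(\begin{smallmatrix}P&0\\a^T&\varphi\end{smallmatrix}\right)$ is an invertible real germ.
- **(E2)** $(M,c)\mapsto(M+\varphi cc^T,\ c)$, where $\varphi$ is a real scalar germ.
- **(E3)** The substitution $s\mapsto s+\theta\lambda s$, where $\theta$ is a small real number.

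**Lemma 3.2.** *There is an operation (E1), with matrix $T_0$ and $\varphi=1$, that takes $Z_0$ to $(s-H(t),b(t))$. Here $H=\operatorname{diag}(h_j)$, $H(0)=0$ and $b(0)=0$.*

*Every real pair $Z$ that is uniformly close to $Z_0$ on a small bidisc is equivalent under (E1), on a fixed smaller bidisc, to a pair $(s-\hat H(t),\hat b(t))$. The map $\Psi(Z)=(\hat H,\hat b)$ can be chosen analytic, with the following properties.*

1. *If $T_0ZT_0^T=(s-H_1(t),b_1(t))$, then $\Psi(Z)=(H_1,b_1)$.*
2. *If $Z-Z_0$ vanishes at the origin to order $r+1\ge2$, then $\Psi(Z)=(H,b)+O(t^{r+1})$.*

*Proof.* We have $M_0(0,s)=sS(s)$ with $S(0)>0$. Congruence by $S(s)^{-1/2}$ reduces this matrix to $sI$. Consider the map $(\hat H,P)\mapsto P(s-\hat H)P$, where $\hat H$ is a constant symmetric matrix and $P$ is a bounded holomorphic symmetric matrix on a disc. Its derivative at $(0,I)$ is the isomorphism $(\dot H,\dot P)\mapsto2s\dot P-\dot H$.

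The inverse function theorem therefore gives a locally unique factorization $M=P(s-\hat H)P$ that is analytic in all parameters. If $P^{-1}c=\sum s^jc^{(j)}(t)$, then $P^{-1}c=\hat b+(s-\hat H)a$ for some $a$, where $\hat b=\sum\hat H^jc^{(j)}$.

Applying this to $Z_0$ and diagonalizing by Rellich's theorem gives $T_0$. Applying it to $(M,c)=T_0ZT_0^T$ defines $\Psi$, and uniqueness gives property 1.

For property 2, setting $t=0$ gives $\hat H(0)=0$ and $P(0,0)=I$. Let $j$ be the least integer such that either the part $P_{j-1}$ of degree $j-1$ of $P-I$, or the part $H_j$ of degree $j$ of $\hat H-H$, is nonzero. The part of degree $j$ of $M-(s-H)$ is
$$
2sP_{j-1}-t\big(H'(0)P_{j-1}+P_{j-1}H'(0)\big)-H_j.
$$
Its highest power of $s$ has a nonzero coefficient, so $j\ge r+1$. Hence $P^{-1}c-b$ also vanishes to order $r+1$, and the formula for $\hat b$ completes the proof. ∎

We speak of the *even case* when $\beta_*=0$ and all the BICs are even in $y$. Then $W_{-n}(t,s)=W_n(-t,s)$, and $Z_F$ is even in $t$. In this case we carry out the construction in the variable $t^2$, and take all pairs, operations and Taylor polynomials to be even in $t$.

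### 3.3. A determinant that detects BICs

Define the Kalman determinant
$$
K(H,b)=\det[\,b,\ Hb,\ \dots,\ H^{m-1}b\,].
$$
Up to sign, it is invariant under orthogonal changes of basis. For diagonal $H$,
$$
K(H,b)=\prod_jb_j\prod_{i<j}(h_j-h_i). \tag{3.5}
$$
Thus $K$ vanishes exactly when $H$ has an eigenvector orthogonal to $b$. By (3.1), **the real zeros of $K(\Psi(Z_F))$ are the values of $t$ at which $\epsilon_*+F$ has a nearby BIC**.

**Lemma 3.3.** *There are $m$ resonances near $k_*$, and $\mu$ is the order of vanishing of $K(H,b)$ at $t=0$.*

*Proof.* Write $(M,c)=Z_0$. For large $z$, the zeroth coefficient of $v^0$ is $\chi_0+\varphi\psi_0$ with a real germ $\varphi$. Also $e^{\mathsf i\alpha z}=\psi_0+(\mathsf i\alpha-\tau)\chi_0$. The outgoing solutions are therefore the fields $x^TU+av^0$ with $Mx+ac=0$ and $a=\vartheta c^Tx$, where
$$
1/\vartheta=1/(\mathsf i\alpha-\tau)-\varphi .
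$$
The number $\vartheta(0,0)$ is not real. The resonances, with their multiplicities, are the zeros of
$$
\det(M+\vartheta cc^T)=\Delta_0+\vartheta\Delta_1,\qquad\Delta_0=\det M,\quad\Delta_1=c^T\operatorname{adj}(M)\,c.
$$
At $t=0$ this function vanishes to order $m$ in $s$.

The order in $t$ of the product (1.1) is that of the resultant of this function and its conjugate germ. It equals their intersection number, which is $\dim\mathbb C\{t,s\}/(\Delta_0,\Delta_1)$. The ideal $(\Delta_0,\Delta_1)$ is invariant under (E1). In the diagonal normal form, the resultant of its generators is $\prod_j\Delta_1(t,h_j(t))=\pm K(H,b)^2$. ∎

**Remark.** By (3.5), $\mu\ge m(m+1)/2$. Moreover, $\mu$ is finite exactly when the BIC point is isolated. For $m=1$, (3.4) shows that $b'(0)$ is a nonzero multiple of
$$
\partial_tc_0-\partial_sc_0\,\frac{\partial_tM_0}{\partial_sM_0}=-2\langle\tilde v,(\beta_*-\mathsf i\partial_y)\phi^1\rangle .
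$$
Here $\tilde v\in v^0+\mathbb R\phi^1$ is the diffraction solution with $\langle\tilde v,\epsilon_*\phi^1\rangle=0$. So the genericity condition of [11] says precisely that $\mu=1$.

## 4. Reduced problem: attainable perturbations

In this section, the BIC point is not symmetry-protected. Thus either $2\beta_*\notin\mathbb Z$, or we are in the even case. We show that perturbations of $\epsilon_*$ control the Taylor coefficients of the normal form, up to changes that will be harmless.

Fix $r\ge1$, and let $j^r$ denote the Taylor polynomial of degree $r$ at $t=0$. We use parameters $p=(F,e,g)$ of the following kinds.

- $F$ belongs to the space $X^\infty$ of smooth elements of $\bigcup_dX_d$.
- $e$ is a composition of one operation of each type (E1)–(E3) with polynomial coefficients. It is parametrized by the deviations of these operations from the identity.
- $g(t)=O(t^2)$ is a real diagonal matrix polynomial that is scalar on each eigenspace of $H'(0)$.

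Define
$$
\Phi(p)=j^r\big[\Psi(eZ_F)-(H+g,\ b)\big],\qquad\mathcal R=\operatorname{ran}D\Phi(0).
$$
The map $\Phi$ is analytic near $0$ on every finite-dimensional space of parameters.

### 4.1. First variation

Let $\ell_0$ be a real linear functional that annihilates $\mathcal R$, and put $\ell=\ell_0\circ j^r\circ D\Psi(Z_0)$. By Lemma 3.2, $\ell$ depends only on Taylor coefficients of degree at most $r$, and $\ell\ne0$ if $\ell_0\ne0$. We extend $\ell$ complex-linearly and apply it to a nonsymmetric matrix through its symmetric part. In the even case we extend it by zero on odd germs.

Varying $e$ shows that, with $(M,c)=Z_0$ and arbitrary germs $P,a,\varphi_1,\varphi_2$,
$$
\ell\big[(PM+MP^T+\varphi_1cc^T,\ Pc+Ma+\varphi_2c)\big]=0,\qquad\ell[\lambda s\,\partial_sZ_0]=0. \tag{4.1}
$$

For $z>d_0$, write $W=\sum_\nu C_\nu e^{\mathsf in_\nu y-\gamma_\nu z}$, where $\gamma_{0^\pm}=\pm\mathsf i\alpha$. Define
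$$
\ell_{\nu\nu'}[\varphi]=\ell[\varphi\,C_\nu C_{\nu'}^T],\qquad\rho_j(y,z)=\frac1{2\pi}\ell\big[\lambda^jW(-y,z)W(y,z)^T\big].
$$
The function $\rho_j$ is real, continuous, and even in both variables. If both labels are open, then $\ell_{\nu\nu'}=0$ by (4.1), since the first $m$ entries of $C_{0^\pm}$ form a multiple of $c_0$.

Varying $F$ in (3.2) gives $\rho_1=0$. We apply Lemma 2.1 to the Fourier coefficients of $\rho_1$ in $y$. In the even case, mirror invariance holds because $\ell$ is even. We obtain
$$
\ell_{\nu\nu'}\big[\lambda(\gamma_\nu+\gamma_{\nu'})^j\big]=0\qquad\text{for all }\nu,\nu'\text{ and }j\ge0. \tag{4.2}
$$

By unique continuation, no BIC vanishes for $z>d_0$. We can therefore choose closed orders $n_1,\dots,n_m$ such that the vectors $B_i$, formed by the first $m$ entries of $C_{n_i}$, are a basis of $\mathbb R^m$ at the origin.

We shall sometimes use *normalized coordinates*. This means replacing $W$ by $T_0W$ and transforming $Z_0$ and $\ell$ accordingly. Then $Z_0=(s-H,b)$, the functionals $\ell_{\nu\nu'}$ are unchanged, and $\ell$ still annihilates the infinitesimal operations (E1). On the curve $s=h_j(t)$, the $j$th entry of $W$ has amplitude $b_j$.

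### 4.2. Second variation

**Lemma 4.1.** *If $\ell_0\ne0$, the symmetric form*
$$
Q(F,F')=\ell\big[\lambda^2\langle FW,GF'W^T\rangle\big]
$$
*is negative definite on subspaces of $X^\infty$ of arbitrarily large dimension.*

*Proof.* Suppose not. Choose a basis $F_i$ of a maximal negative definite subspace, with $Q(F_i,F_j)=-\delta_{ij}$. Then
$$
Q^+(F,F')=Q(F,F')+\sum_iQ(F,F_i)\,Q(F',F_i)
$$
is positive semidefinite. We show in three steps that $\ell=0$.

*Step 1: $\rho_2=0$.* Take $F=a\cos\xi z$ with $a\in X^\infty$, and let $\xi\to\infty$. Since $W\in H^2_{\rm loc}$,
$$
\mathcal A_0(FW)=\xi^2FW+q_\xi,
$$
where $q_\xi/\xi$ has fixed compact support and tends weakly to zero in $L^2$. As $G$ is compact into $L^2_{\rm loc}$, the identity $\xi^2GFW=FW-Gq_\xi$ gives $GFW=o(\xi^{-1})$. Consequently $Q(F,F_i)=o(\xi^{-1})$, and
$$
\xi^2\langle FW,GFW^T\rangle=\langle FW,FW^T\rangle-\langle GFW,q_\xi^T\rangle\longrightarrow\tfrac12\langle W,a^2W^T\rangle .
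$$
The convergence is bounded on a bidisc, so we may apply $\ell$. Positivity of $Q^+$ gives $\int\rho_2a^2\ge0$ for all $a$. Thus $\rho_2\ge0$.

On the other hand, (3.3) and (4.1) give
$$
\lim_{D\to\infty}\int_{0<z<D}\epsilon_*\rho_j=\ell[\lambda^j\partial_sZ_0].
$$
This vanishes for $j=1$, because $\rho_1=0$. Since $\lambda^2=\lambda_*\lambda+\lambda s$, it also vanishes for $j=2$, by (4.1). As $\epsilon_*>0$, we conclude that $\rho_2=0$. Lemma 2.1 now gives
$$
\ell_{nn}[\lambda^2\gamma_n^j]=0\qquad\text{for closed }n\text{ and }j\ge0. \tag{4.3}
$$

*Step 2: $\ell_{\nu\nu'}=0$ when $n_\nu\ne n_{\nu'}$.* Let $\omega(z)$ be smooth, with compact support beyond $d_0$ and beyond the supports of the $F_i$. Let $F$ be the even extension of $\omega^{(J+2)}$. Applying $\mathcal A_0$ and telescoping verifies that, for $z>0$,
$$
G(FW)=-\sum_{j=0}^J\omega^{(J-j)}(-2\partial_z)^jW+G\big(\omega'(-2\partial_z)^{J+1}W\big).
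$$
Take $\omega=\xi^{-J-2}a(z)\cos\xi z$. Then the last term is $O(\xi^{-J-1})$, and so is $Q(F,F_i)$. For $F'=a_1(z)\cos ly$, with $a_1$ uniformly bounded and supported in $\operatorname{supp}a$, we get
$$
Q(F,F')=-\sum_{j=0}^J\int\omega^{(J-j)}a_1\,R_{j,l}\,dz+O(\xi^{-J-1}). \tag{4.4}
$$
Here, up to a positive constant,
$$
R_{j,l}(z)=\sum_{|n_\nu-n_{\nu'}|=l}\ell_{\nu\nu'}\big[\lambda^2(2\gamma_\nu)^je^{-(\gamma_\nu+\gamma_{\nu'})z}\big].
$$
By (4.3), $R_{j,0}=0$ for every $j$. Hence $Q^+(F,F)=O(\xi^{-J-1})$.

Suppose that $R_{j,l}\not\equiv0$ for some $l\ge1$, and take the least such $j$ for this $l$. Choose
$$
J=2j+4,\qquad a_1=\xi^{j+2}\omega^{(J-j)}R_{j,l},
$$
with $aR_{j,l}\not\equiv0$. Then (4.4) gives $|Q^+(F,F')|\asymp\xi^{-j-2}$, while $Q^+(F',F')=O(1)$. This contradicts the Cauchy–Schwarz inequality for $Q^+$.

Thus all the $R_{j,l}$ vanish. By Lemma 2.1, $\ell_{\nu\nu'}$ annihilates $\lambda^2(\gamma_\nu^j+\gamma_{\nu'}^j)(\gamma_\nu+\gamma_{\nu'})^i$ for all $i,j\geq 0$. It therefore annihilates $\lambda^2$ times every symmetric polynomial in $\gamma_\nu,\gamma_{\nu'}$.

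For $n_\nu\ne n_{\nu'}$, these two functions are local coordinates in the $(t,s)$ plane. If their values at the origin differ, their sum and product are also coordinates, so $\ell_{\nu\nu'}=0$. If the values agree, we are in the even case and $n_{\nu'}=-n_\nu$. The map $t\mapsto-t$ then exchanges the two coordinates and preserves $\ell_{\nu\nu'}$. So the antisymmetric germs are annihilated too, and again $\ell_{\nu\nu'}=0$.

*Step 3: the diagonal terms.* Use normalized coordinates, so that $M=s-H$. The coefficient of $\chi_0$ in the zeroth Fourier component of $W$ is the last unit vector $e_{m+1}$. Hence $e_{m+1}$ is a combination of $C_{0^+}$ and $C_{0^-}$. By Step 2, $\ell$ annihilates all pairs $(0,\varphi B_i)$, and so all pairs $(0,\dot c)$.

Let $x_i$ be the basis of germs dual to $B_i$, and put $\ell_i=\ell_{n_in_i}$ for $1\le i\le m$. Step 2 gives
$$
\ell[(\dot M,\dot c)]=\sum_{i=1}^m\ell_i[x_i^T\dot Mx_i]. \tag{4.5}
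$$
Taking $P=B_ia^T$ in (4.1) shows that $\ell_i[a^TMx_i]=0$ for every vector germ $a$.

The equation $x_i^TMx_i=0$ defines a smooth curve $s=\sigma_it+O(t^2)$. It follows that $\ell_i$ acts only on restrictions to this curve. Suppose that $\ell_i\ne0$, and let $r_i$ be the order of the highest $t$-derivative that it involves.

By (4.2), $\gamma_{n_i}$ cannot be a coordinate on the curve. Hence $\sigma_i=2(\beta_*+n_i)\ne0$. The first-degree Taylor polynomials of $\lambda$ and $\lambda^2$ on the curve are then independent. Since $\ell_i$ annihilates both functions, $r_i\ge2$. Also, $Mx_i=O(t^{r_i+1})$ on the curve, so
$$
H'(0)\,x_i(0,0)=\sigma_i\,x_i(0,0).
$$
In the even case this is already impossible, because $H'(0)=0$.

Otherwise, choose a nonzero $\ell_i$ with $r_i$ maximal. Let $\Pi$ be the eigenprojection of $H'(0)$ for $\sigma_i$. The other nonzero $\ell_{i'}$ have $\sigma_{i'}\ne\sigma_i$, so $\Pi x_{i'}(0,0)=0$. Varying $g$ in the direction $t^{r_i}\Pi$ and using (4.5) gives
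$$
0=\ell[(t^{r_i}\Pi,0)]=|x_i(0,0)|^2\,\ell_i[t^{r_i}]\ne0.
$$
Therefore all the $\ell_i$ vanish. Then $\ell=0$, which contradicts $\ell_0\neq0$. ∎

### 4.3. Regular points

We use the following result on quadratic maps [2, Chapter 20, proof of Theorem 20.3].

*Let $q:\mathbb R^n\to\mathbb R^\kappa$ be a homogeneous quadratic map. If $\ell_0\circ q$ has negative index at least $\kappa$ for every nonzero functional $\ell_0$, then $q$ has a zero at which its derivative is surjective.*

**Theorem 4.2.** *There is a finite-dimensional parameter space $E$ with the following property. For every $\mathbf y\in\mathcal R$ and all small $\eta>0$, there is $p_\eta\in E$ such that $p_\eta=O(\eta)$, $\Phi(p_\eta)=\eta\mathbf y$, and $\Phi|_E$ is a submersion at $p_\eta$.*

*Proof.* Write $\Phi=(\Phi_1,\Phi_2)$ according to $\mathcal R$ and a complement of dimension $\kappa$. Consider those $F$ for which $\langle W,FW^T\rangle$ vanishes to order $r+1$. They form a subspace of finite codimension in $X^\infty$. By (3.2) and property 2 of Lemma 3.2, they lie in $\ker D\Phi(0)$ and satisfy
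$$
\ell_0D^2\Phi(0)(F,F)=2Q(F,F).
$$

Lemma 4.1 and compactness of the unit sphere of functionals $\ell_0$ now give a finite-dimensional $E$ with two properties. First, $D\Phi(0)E=\mathcal R$. Second, each form $\ell_0D^2\Phi(0)$ has negative index at least $\kappa$ on $E\cap\ker D\Phi(0)$. Let $p_0$ be a regular zero of $D^2\Phi_2(0)$ on this kernel, with $p_0=0$ if $\kappa=0$.

The map
$$
(\eta,p)\mapsto\big(\eta^{-1}\Phi_1(\eta p),\ \eta^{-2}\Phi_2(\eta p)\big)
$$
extends analytically to $\eta=0$. At $(0,p_0)$ it vanishes and is a submersion in $p$. Fix a small $\delta>0$. By the implicit function theorem, for every small $\eta$ the map takes the value $(\delta\mathbf y,0)$ at a regular point near $p_0$. Rescaling $\eta$ proves the theorem. ∎

## 5. Robustness of BICs

Our assumptions are as follows.

- **A1:** $\epsilon_*-1\in X_{d_0}$ and $\operatorname{ess\,inf}\epsilon_*>0$.
- **A2:** $(\beta_*,k_*)$ is a BIC point of $\epsilon_*$, of any multiplicity, and $k_*\ne1-|\beta_*|$.

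The point is *robust* if, for every $d$ and every neighborhood $\mathcal N$ of $(\beta_*,k_*)$, the structure $\epsilon_*+F$ has a BIC point in $\mathcal N$ for all sufficiently small $F\in X_d$. This includes the perturbations $\delta F$ with a fixed profile considered in [11].

**Theorem 5.1.** *Assume A1 and A2. The BIC point is robust if and only if $k_*<1-|\beta_*|$ and at least one of the following holds:*

1. *its order $\mu$ is odd;*
2. *it is symmetry-protected.*

*In case 1, for every small $F\in X_d$ there is a BIC point $(\beta,k)$ of $\epsilon_*+F$ with*
$$
|\beta-\beta_*|+|k-k_*|\le C_d\|F\|_\infty^{1/\mu}.
$$
*Its normalized field approaches the original eigenspace at the same rate in $H^2_{\rm loc}$.*

We first prove sufficiency. We then treat, in turn, several radiation channels, even order, and infinite order.

### 5.1. Sufficiency

Let $\mu$ be odd. By Lemmas 3.2 and 3.3,
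$$
K(\Psi(Z_F))=\kappa t^\mu+O(t^{\mu+1})+O(\|F\|_\infty),\qquad\kappa\ne0.
$$
This function changes sign on an interval $|t|\le C\|F\|_\infty^{1/\mu}$, so there is a BIC. Its value of $s$ is an eigenvalue of $\hat H(t)=O(|t|+\|F\|_\infty)$. The estimate for the field follows from (3.1) with $|x|=1$.

For a symmetry-protected point, fix $\beta=0$ and perform the reduction on functions that are odd in $y$. There is then no amplitude condition. The factorization $M_F=P(s-\hat H)P^T$ gives a BIC at each eigenvalue of the real symmetric matrix $\hat H=O(\|F\|_\infty)$.

### 5.2. Several radiation channels

**Lemma 5.2.** *Let $d>d_0$. For a residual set of continuous $F\in X_d$, the structure $\epsilon_*+F$ has no BIC with $k>1-|\beta|$.*

*Proof.* The lines $k=|\beta_n|$ and $2\beta\in\mathbb Z$ divide this region into countably many open cells, open segments and points. On each such piece $S$, the set of open orders is constant.

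If $2\beta\in\mathbb Z$ on $S$, treat separately the fields $\phi e^{\mathsf i\beta y}$ that are even and odd in $y$. Each class has at least one amplitude. If $S$ is an open cell, there are at least two. If $S$ is a cutoff segment, there are also at least two. Writing $N$ for the number of amplitudes in the class considered, we have $N\ge\dim S$ in every case.

By Baire's theorem, it suffices to show that, for compact $S'\subset S$, the perturbations with no BIC on $S'$ form an open dense set. Openness follows from Lemma 3.1 with $m=0$.

For density, we may start from a structure that equals $1$ on a layer $d'<|z|<d$. Perform the reduction for this structure at a BIC point in $S'$. For $|x|=1$ and $u=x^TU$, the derivative in $F$ of $(M_Fx,c_F^Tx)$ is $\lambda\langle W,Fu\rangle$. We claim that it is onto $\mathbb R^{m+N}$.

Otherwise, some nonzero combination $w$ of the entries of $W$ satisfies $\langle w,Fu\rangle=0$ for all $F$ supported in the layer. Let $u_\nu,w_\nu$ be the coefficients of the exterior expansions; at a cutoff, $w_\nu$ is affine in $z$. By analyticity in $z$ and Lemma 2.1,
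$$
u_\nu w_{\nu'}+u_{\nu'}w_\nu=0\qquad\text{for all }\nu,\nu'.
$$
Choose $\nu$ with $u_\nu\ne0$. Then $w_\nu=0$, and next $w_{\nu'}=0$ for all $\nu'$. Unique continuation gives $w=0$, which proves the claim.

By compactness, one finite-dimensional space $E$ of perturbations makes these maps submersions on finitely many neighborhoods covering the BIC points in $S'$. Their zero sets, in the variables $(x,\beta,k,F)$, have dimension
$$
(m-1)+\dim S+\dim E-(m+N)<\dim E.
$$
Their projections to $E$ have measure zero. Hence arbitrarily small perturbations remove all BICs on $S'$. ∎

From now on, (2.2) holds and the point is not symmetry-protected.

### 5.3. Even order

We first remove a zero of even order in the matrix model. The construction must be continuous in the auxiliary parameter $g$.

**Lemma 5.3.** *Let $H_g=\operatorname{diag}(h_j)$ and $b_g$ be real analytic in $(t,g)$, for $g$ in a closed ball, and let them vanish at $t=0$. Suppose that each factor in (3.5) has a nonzero leading term in $t$ that is independent of $g$. Suppose also that $K=\kappa t^r+O(t^{r+1})$, with $\kappa\neq0$ and $r$ even.*

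*Then there are polynomial pairs $J(g)$ of degree at most $r$, continuous in $g$ and uniformly as close as desired to $j^r(H_g,b_g)$, such that*
$$
\kappa^{-1}\,j^rK(J(g))(t)>\tfrac12t^r\qquad\text{for all }t\in\mathbb R. \tag{5.1}
$$
*If the data are even in $t$, then $J(g)$ can be chosen even.*

*Proof.* We omit $g$ from the notation. A *unit* is an analytic function that is nonzero at $t=0$ for all $g$.

*Tridiagonal form.* The components of $b\wedge Hb\wedge\dots\wedge H^{j-1}b$ are products of factors of (3.5). This multivector is therefore a power of $t$ times an analytic multivector whose value at $t=0$ is nonzero and independent of $g$. So the Gram–Schmidt process gives an analytic orthonormal frame that is independent of $g$ at $t=0$.

In this frame, $b=a_1e_1$ and $H$ is tridiagonal, with subdiagonal $a_2,\dots,a_m$. Each product $a_1\cdots a_j$ is $t^{o_j}$ times a unit. We have
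$$
K=\pm\prod_j(a_1\cdots a_j),\qquad0<o_1<\dots<o_m,\qquad\sum_jo_j=r.
$$

*Splitting into blocks.* The number of odd $o_j$ is even. Partition the indices into singletons with $o_j$ even and pairs with both $o_j$ odd. Add to $H$ a small constant diagonal matrix whose entries agree exactly when their indices belong to the same set $I$ of the partition. This does not change $K$.

The spectral projections $\Pi_I(t)$ of the new matrix are analytic, and $\Pi_I(0)$ is the coordinate projection. They split $(H,b)$ orthogonally into blocks $(H_I,b_I)$. By (3.5), $K$ is a unit times $\prod_IK_I$, where $K_I=K(H_I,b_I)$.

Let $S=\operatorname{diag}(t^{o_j})$. Both $S^{-1}HS$ and $S^{-1}b$ are analytic. Hence so are the spectral projections $S^{-1}\Pi_IS$. The $j$th component of $\Pi_IH^lb$ is therefore $O(t^{o_j})$, and $K_I$ has order at least $\sum_{j\in I}o_j$. The orders add up to $r$, so equality holds.

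At $t=0$, the matrix $S^{-1}HS$ is lower bidiagonal with nonzero subdiagonal. For $i=\min I$, the $(i,1)$ entry of its resolvent has a simple pole at the eigenvalue belonging to $I$. Thus $b_I$ has order exactly $o_i$.

*Perturbing the blocks.* We construct families, analytic in $(t,g,\delta)$, such that for small real $t$ and small $\delta>0$,
$$
K_{I,\delta}\ne0,\qquad|K_{I,\delta}|\ge|K_I|. \tag{5.2}
$$
For a singleton, $b_I=t^{2l}u$ with $u$ a unit, and we replace it by $(t^2+\delta^2)^lu$.

For a block of size two, put
$$
\zeta=b_1+\mathsf ib_2,\qquad\omega=\tfrac12(H_{11}-H_{22})+\mathsf iH_{12},\qquad\text{so that}\quad K_I=\operatorname{Im}(\omega\bar\zeta^2).
$$
Choose the frame of the block so that $\zeta=t^{2l+1}u$ with a real unit $u$, and $K_I\ge0$. Then $H_{12}$ is nonnegative and has even order at least two. Hence
$$
\omega=wt+t^2\omega_0,\qquad w\in\mathbb R,\quad\operatorname{Im}\omega_0\ge0.
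$$
The number $2|w|$ is the eigenvalue gap of the compression of $H'(0)$ to the coordinates in $I$, so it is independent of $g$. We can therefore choose $\delta'=\pm\delta$ with $w\delta'\le0$ for all $g$. Keeping the trace fixed, set
$$
\zeta_\delta=(t+\mathsf i\delta')(t^2+\delta^2)^lu,\qquad\omega_\delta=w(t+2\mathsf i\delta')+(t+\mathsf i\delta')^2(\omega_0+\mathsf i\delta^2).
$$
Then
$$
K_{I,\delta}=u^2(t^2+\delta^2)^{2l}\Big[-2w\delta'^3+(t^2+\delta^2)^2(\operatorname{Im}\omega_0+\delta^2)\Big],
$$
which satisfies (5.2).

*Taylor polynomials.* Reassemble the blocks in the original frame. For small $t$ and $\delta>0$, the full determinant satisfies $K_\delta/\kappa>\frac34t^r$. Also $K_\delta-j^rK_\delta=O(t^{r+1})$ uniformly. Thus $j^rK_\delta/\kappa>\frac12t^r$ on an interval independent of $\delta$ and $g$. Outside that interval the same inequality holds for small $\delta$, because $j^rK_\delta\to\kappa t^r$ coefficientwise. We take $J(g)$ to be the Taylor polynomial of the perturbed pair.

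For even data, all the $o_j$ are even, only singletons occur, and every step preserves evenness. ∎

### 5.4. Infinite order

If $\mu=\infty$, some factors of (3.5) vanish identically. We find an attainable first-order variation that makes the order finite and even. An index $j$ is called *dark* if $b_j\equiv0$.

**Lemma 5.4.** *Let $\mu=\infty$. For suitable $\tau$ and $T_0$, there are real germs $\dot H(t)$ and $\dot b(t)$, vanishing at $0$ and with $\dot H$ diagonal, such that:*

1. *if $h_i\equiv h_j$ with $i\ne j$, then $i$ and $j$ are dark;*
2. *$j^r(\dot H,\dot b)\in\mathcal R$ for every $r$;*
3. *each identically zero factor of (3.5) has a nonzero variation, and each other factor has a variation of higher order than itself;*
4. *$K(H+\eta\dot H,b+\eta\dot b)$ has even order in $t$ for $\eta\ne0$.*

*Proof.* Only finitely many analytic curves of BIC points pass through the origin, and they do not depend on $\tau$. By (O), each of them carries admissible solutions with nonzero amplitude, for all small $t\ne0$, for at most one value of $\tau$. We exclude these values. If $h_i\equiv h_j$, then $s=h_i(t)$ is such a curve, so $b_i\equiv b_j\equiv0$. This proves property 1, and shows that a dark index $j_0$ exists.

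*An attainable variation.* Use normalized coordinates, and put
$$
\delta_i=\gamma_{n_i}-\gamma_{n_i}(0,0),\qquad\delta_i^+=\delta_i+\mathsf i\big(\alpha-\alpha(0,0)\big).
$$
Let $\omega_{ij}$ be the derivative of $\delta_i^+(t,h_j(t))$ at $t=0$. It is nonzero, since $\gamma_{n_i}$ and $\alpha$ are real coordinates.

Choose a large even integer $R_0$ that is divisible by the order of every root of unity among the ratios $\omega_{ij}\omega_{i'j'}/(\omega_{i'j}\omega_{ij'})$. Let $R\in\{R_0,2R_0,\dots,mR_0\}$, and let $R_1$ be even and much larger than $mR_0$. For $a_i\in\mathbb R$ and $\zeta_i,\zeta_i'\in\mathbb C$, define
$$
Y=\lambda\sum_i\Big[a_i\delta_i^{R_1}C_{n_i}C_{n_i}^T+\operatorname{Re}\big\{(\zeta_i+\zeta_i'\delta_i^+)(\delta_i^+)^R(C_{n_i}C_{0^+}^T+C_{0^+}C_{n_i}^T)\big\}\Big],
$$
where the real part is taken coefficientwise. By (4.2), every functional $\ell$ of Section 4.1 annihilates $Y$.

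Since $R$ is large, entrywise division gives
$$
Y=(PM+MP^T,\ Pb+M\tilde a)+(-\dot H(t),\ \dot b(t)),\qquad M=s-H,
$$
with holomorphic $P$ and $\tilde a$. On the curve $s=h_j(t)$, the entries satisfy
$$
\dot H_{jl}=-Y_{jl}\quad\text{if }h_l\equiv h_j;\qquad\dot H_{jl}=0,\quad P_{jl}=\frac{Y_{jl}}{h_j-h_l}\quad\text{otherwise}.
$$
Property 2 now follows from (4.1). The germs $\dot H$ and $\dot b$ have order at least $R-C$, where $C$ depends only on $(H,b)$. This gives the second half of property 3.

*Splitting equal branches.* For dark $j$, the $j$th entry of $C_{0^+}$ vanishes on $s=h_j$. So, on a block of identical dark branches, $\dot H$ comes only from the first term of $Y$. Its coefficient of $t^{R_1}$ is the compression to the block of
$$
-\lambda_*\sum_ia_i(\operatorname{Re}\omega_{ij})^{R_1}B_i(0,0)B_i(0,0)^T.
$$
Here $\operatorname{Re}\omega_{ij}=0$ only if $h_j'(0)=2(\beta_*+n_i)$, which holds for at most one $i$. The projections of the remaining vectors $B_i$ span a subspace of codimension at most one in the block. Giving rapidly decreasing weights to a basis chosen among them produces a simple spectrum.

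The discriminant is thus a nonzero polynomial in $(a_i)$. A generic choice gives a simple spectrum on every block. We fix such a choice, and adjust $T_0$ by analytic rotations within these blocks to make $\dot H$ diagonal. This leaves $(H,b)$ unchanged and does not depend on $R$, $\zeta$ or $\zeta'$.

*Choosing the parity.* For dark $j$, the decomposition of $Y$ gives $\dot b_j=e_j^TYq_j$ on $s=h_j$, where
$$
q_j=e_{m+1}-\sum_{l\text{ not dark}}\frac{b_l}{h_j-h_l}\,e_l.
$$
For small real $t\ne0$, the zeroth Fourier component of $q_j^TW$ is real and has $\chi_0$-coefficient $1$. Hence $q_j^TC_{0^+}$ is a nonzero meromorphic germ on this curve. Write its leading term as $\kappa_jt^{d_j}$, and put $B_{ij}=e_j^TB_i(0,0)$. Since $R_1\gg R$,
$$
\dot b_j=L_j(\zeta)\,t^{R+d_j}+O(t^{R+d_j+1}),\qquad L_j(\zeta)=\lambda_*\operatorname{Re}\Big(\kappa_j\sum_i\zeta_i\omega_{ij}^RB_{ij}\Big).
$$
The matrix $(B_{ij})$ is invertible, so each $L_j$ is a nonzero real linear form.

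For dark $j\ne j_0$, choose $i,i'$ with $B_{ij}B_{i'j_0}\ne B_{i'j}B_{ij_0}$. If $L_j$ and $L_{j_0}$ are proportional, then
$$
\varrho^RB_{ij}B_{i'j_0}=B_{i'j}B_{ij_0},\qquad\varrho=\frac{\omega_{ij}\omega_{i'j_0}}{\omega_{i'j}\omega_{ij_0}}.
$$
If this held for two values of $R$, then $\varrho$ would be a root of unity. We would have $\varrho^R=1$, contradicting the choice of $i,i'$. So, for one of the $m$ values of $R$, no other $L_j$ is proportional to $L_{j_0}$.

We now have two options. We can choose $\zeta$ with all $L_j(\zeta)\ne0$. Alternatively, we can make only $L_{j_0}(\zeta)$ vanish, and use $\zeta'$ to make the next coefficient of $\dot b_{j_0}$ nonzero. Both options give property 3. Their total orders differ by one, so one of them gives property 4.

In the even case, replace $Y$ by $Y(t,s)+Y(-t,s)$ throughout and take the first option. The integers $R$, $R_1$ and $d_j$ are even, so the leading terms above are simply doubled. The resulting order is automatically even. ∎

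### 5.5. Completion of the proof

It remains to show that the point is not robust when $\mu$ is even or infinite. If $\mu$ is finite, put $(\dot H,\dot b)=0$. Otherwise take $(\dot H,\dot b)$ from Lemma 5.4. Let $r$ be the even order of $K(H+\eta\dot H,b+\eta\dot b)$, and let $\sigma$ be the number of identically zero factors of $K(H,b)$.

*Isolating the BIC in a fixed neighborhood.* Apply Theorem 4.2 with $\mathbf y=j^r(\dot H,\dot b)$. The space $E$ is finite-dimensional, so all its perturbations $F$ lie in one space $X_d$. At $p_\eta=(F,e,g)$, the Schwarz lemma gives
$$
\Psi(eZ_F)=(H+g+\eta\dot H,\ b+\eta\dot b)+O(\eta|t|^{r+1}). \tag{5.3}
$$
The matrix $g$ cancels from the difference of two branches with equal slopes. It does not affect the leading term of the difference when the slopes are unequal. So, by (3.5), the displayed diagonal pair has $|K|\asymp\eta^\sigma|t|^r$ on a fixed interval.

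To estimate the effect of the remainder, fix a small real $t\ne0$. For any real symmetric $A$ and real vector $a$, Rellich's theorem in $\varepsilon$ shows that
$$
K(H+g+\varepsilon A,\ b+\varepsilon a)=O(\varepsilon^\sigma).
$$
Indeed, each dark index and each pair of identical branches contributes a factor $O(\varepsilon)$ to (3.5). Thus the polynomial $(A,a)\mapsto K(H+g+A,b+a)$ has no terms of degree less than $\sigma$, and its coefficients are uniformly bounded.

The remainder in (5.3) therefore changes $K$ by $O(\eta^\sigma|t|^{r+1})$. Consequently there is $t_0>0$, **independent of $\eta$**, such that at $p_\eta$,
$$
K(\Psi(eZ_F))(t)\ne0\qquad\text{for }0<|t|\le t_0. \tag{5.4}
$$

*Removing the remaining zero.* Fix $\eta$. Since $\Phi|_E$ is a submersion at $p_\eta$, it has a continuous local right inverse $\Theta$ with $\Theta(\eta\mathbf y)=p_\eta$. In the space of $g$-components of $E$, take a closed ball $\mathcal B$ centered at the $g$-component of $p_\eta$.

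Apply Lemma 5.3 to the family $(H+g+\eta\dot H,\ b+\eta\dot b)$, $g\in\mathcal B$. If the approximation is close enough, the map
$$
g\longmapsto\text{the }g\text{-component of }\Theta\big(J(g)-j^r(H+g,b)\big)
$$
takes $\mathcal B$ continuously into itself. By Brouwer's theorem it has a fixed point. We obtain parameters $p=(F,e,g)\in E$, arbitrarily close to $p_\eta$, with
$$
j^r\Psi(eZ_F)=J(g).
$$

By (5.1),
$$
\kappa^{-1}K(\Psi(eZ_F))(t)>\tfrac12t^r-C|t|^{r+1},
$$
where $C$ stays bounded as $p\to p_\eta$. So there is no zero on some interval $|t|\le t_1$, with $t_1>0$ depending only on $\eta$. By (5.4) and continuity, there is also no zero for $t_1\le|t|\le t_0$ once $p$ is close enough to $p_\eta$.

Hence $\epsilon_*+F$ has no BIC in a neighborhood of $(\beta_*,k_*)$ that is independent of $\eta$. Here $F\in X_d$ with $d$ fixed, and $\|F\|_\infty=O(\eta)$. The point is therefore not robust. Together with Sections 5.1 and 5.2, this proves Theorem 5.1. ∎

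## 6. Conclusion

For TE waves in a periodic layer with two reflection symmetries, robustness can be decided from the unperturbed structure. Below the first Rayleigh cutoff, a BIC that is not protected by symmetry is robust exactly when its order (1.1) is odd. This holds for every multiplicity and includes BICs that are not isolated. Above the cutoff, a generic structure has no BIC.

The theorem does not cover points on the cutoff $k=1-|\beta|$ itself, and it treats the two parities in $z$ separately. Robustness refers to all small perturbations, so the perturbations that remove a BIC are not claimed to be multiples of a single profile. The corresponding classification for Maxwell's equations in biperiodic structures is not addressed here.
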